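\documentclass[11pt]{amsart}
\usepackage{amsmath}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{obs}[subsection]{Observation}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\x{\times}

\begin{document}

\parskip 6pt
\parindent 0pt
\baselineskip 14pt

\title[Hyperquadrics carry no skew branes]{A short proof that
non-degenerate hyperquadrics carry no skew branes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sha and Solomon proved that a closed $C^1$-immersed hypersurface of a
non-degenerate hyperquadric always has two parallel tangent spaces.
We give a simpler proof of their theorem in its full generality. On a
smooth quadric, a counterexample would contain a point without
containing its antipode, and a single flow would then contract the
manifold to that point. The argument needs no transversality, Morse
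inequalities or duality.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $\ip{\cdot}{\cdot}$ be a non-degenerate symmetric bilinear form on
$\R^{n+2}$, of any signature, where $n\ge1$. The sets
$\{x\colon \ip{x}{x}=c\}$, for $c\in\R$, are the
\emph{non-degenerate hyperquadrics}. The purpose of this note is to
give a short proof of the following theorem of J.-P.~Sha and
B.~Solomon \cite{ss}. As in their paper, manifolds are understood to
be non-empty and without boundary.

\begin{thm}\label{thm:main}
Every $C^1$ immersion $F:M\to\R^{n+2}$ of a compact smooth
$n$-manifold whose image lies in a non-degenerate hyperquadric
satisfies $dF(T_pM)=dF(T_qM)$ for some pair of points $p\ne q$.
\end{thm}

An immersion with no such pair is called \emph{skew}, and a compact
skew immersed submanifold of codimension two is a \emph{skew brane}.
Skew branes do exist away from quadrics. Segre \cite{se} found skew
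loops in $\R^3$, Ghomi and Solomon \cite{gs} found them on every
closed $C^2$ surface other than an ellipsoid, and Tabachnikov and
Tyurina \cite{tt} constructed skew odd-dimensional spheres and a skew
two-torus.

Theorem \ref{thm:main} has its origin in Segre's work on spherical
curves. For generic immersions of class at least $C^2$, it was proved
by White \cite{w} on ellipsoids and by Tabachnikov \cite{t} in
arbitrary signature, both using Morse theory on $M\x M$. Ghomi
\cite{g} treated all $C^1$ loops on ellipsoids. The only earlier proof
of the full statement that we know is the one in \cite{ss}. It uses
transversality to show that the double-point and antipodal loci of a
skew immersion are submanifolds of $M\x M$. It then builds deformation
retractions from $C^1$ tubular neighborhoods and a smoothed energy
function. One retraction eliminates the double points, and a second
leads to a contradiction by way of Lefschetz duality and the homology
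sequence of $M\x M$ relative to its diagonal.

What we add is Lemma \ref{lem:point}, which uses a height function to
find a single point $o\in M$ with $-F(o)\notin F(M)$. Given that
point, it is enough to deform the one slice $\{o\}\x M$
(Lemma \ref{lem:slice}). The structure of the two loci then plays no
role, and all the steps just listed drop out. Beyond basic facts on
flows and short geodesics, we quote two textbook results:
\begin{itemize}
\item[(A)] No $C^1$ map from an $(n+1)$-manifold to $\R^{n+2}$ is
surjective, since its image has measure zero \cite[\S3.1]{hi}.
\smallskip
\item[(B)] No compact connected $n$-manifold $M$ with $n\ge1$ is
contractible, since $H_n(M;\Z_2)\ne0$ \cite[Theorem 3.26]{ha}.
\end{itemize}

The other ingredients are not new, though we prove them all. The
function $\phi$ below and Observation \ref{obs:crit} come from
\cite{w} and \cite[Lemma 2.3]{t}. The treatment of the cone, and the
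use of local injectivity to isolate the diagonal, follow \cite{ss}.
Our slice represents a class in $H_n(M\x M;\Z_2)$ not carried by the
diagonal, and such a class also produces the contradictions in
\cite{t} and \cite{ss}. We move the slice by the standard
pseudo-gradient method \cite{p}. Flowing pairs of points toward the
diagonal in order to join them by paths is familiar from Farber's work
on navigation functions \cite[Chapter 4]{f}.

Now fix $F:M\to\R^{n+2}$ as in Theorem \ref{thm:main}, with
$\ip{F}{F}\equiv c$. Dividing the form by $c$ if $c\ne0$, we may take
$c=0$ (the \emph{conical} case) or $c=1$ (the \emph{smooth} case).
Write $\tau_p:=dF(T_pM)$, let $\Delta$ be the diagonal of $M\x M$, and
let $\perp$ refer to the form $\ip{\cdot}{\cdot}$. Since $\ip{F}{F}$
is constant,
\begin{equation}\label{eqn:radial}
\tau_p\perp F(p)\quad\text{for all } p\in M.
\end{equation}
Since the form is non-degenerate, the vectors orthogonal to two
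linearly independent vectors make up a subspace of dimension exactly
$n$. Thus
\begin{equation}\label{eqn:two}
\tau_p,\tau_q\perp x,y\ \text{ with $x,y$ independent}
\quad\Longrightarrow\quad \tau_p=\tau_q .
\end{equation}
We shall study the $C^1$ function
\[
\phi:M\x M\to\R,\qquad \phi(p,q):=\ip{F(p)}{F(q)}.
\]

\begin{obs}\label{obs:crit}
If $F$ is skew and $(p,q)$ is a critical point of $\phi$, then $F(p)$
and $F(q)$ are linearly dependent.
\end{obs}

\begin{proof}
Criticality means that $\tau_p\perp F(q)$ and $\tau_q\perp F(p)$. If
$F(p)$ and $F(q)$ were independent, then $p\ne q$, while
(\ref{eqn:radial}) and (\ref{eqn:two}) would give $\tau_p=\tau_q$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The smooth case rests on two Lemmas. One selects a slice of $M\x M$,
and the other extracts a critical value from it.

\begin{lem}\label{lem:point}
If $c=1$ and $F$ is skew, then $-F(o)\notin F(M)$ for some $o\in M$.
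\end{lem}

\begin{proof}
By (A), applied to the map $(t,p)\mapsto tF(p)$ on $\R\x M$, some
$v\in\R^{n+2}$ is not a multiple of any $F(p)$. Put $h:=\ip{v}{F}$,
and let $o$ maximize $|h|$ on $M$.

Suppose $F(q)=-F(o)$. Then $q$ maximizes $|h|$ as well, so $o$ and $q$
are both extrema of $h$, and $\tau_o,\tau_q\perp v$. Also
$\tau_o,\tau_q\perp F(o)$ by (\ref{eqn:radial}). Since $F(o)\ne0$, the
vectors $v$ and $F(o)$ are independent, and $q\ne o$. Now
(\ref{eqn:two}) contradicts skewness.
\end{proof}

\begin{lem}\label{lem:slice}
Suppose $M$ is connected. Let $f:M\x M\to\R$ be a $C^1$ function with
$f=1$ on $\Delta$ and $f<1$ on $U\setminus\Delta$, for some
neighborhood $U$ of $\Delta$. Fix $o\in M$ and put
$a:=\min_{q\in M}f(o,q)$. Then $f$ has a critical value in $[a,1)$.
\end{lem}

\begin{proof}
Let $\rho$ be the distance function of a smooth riemannian metric on
$M$. Choose $r>0$, less than the injectivity radius, so small that the
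compact set $K:=\{(p,q)\colon\rho(p,q)=r\}$ lies in $U$. Put
$b:=\max_K f$. Since $K$ meets $\{o\}\x M$ and misses $\Delta$, we
have $a\le b<1$.

Suppose that the compact set $C:=f^{-1}([a,b])$ contains no critical
point of $f$. Then there is a smooth vector field $X$ on $M\x M$ with
\[
df(X)\ge0\ \text{ everywhere},\qquad
df(X)>b-a\ \text{ on } C,\qquad
X=0\ \text{ on }\Delta .
\]
Indeed, as $df$ is continuous, each point of $C$ has a coordinate
neighborhood, disjoint from $\Delta$, on which some constant field $Y$
has $df(Y)>0$. Cut these fields off with non-negative bump functions,
add finitely many of them, and multiply by a large constant.

Let $t\mapsto\big(\alpha_t(q),\beta_t(q)\big)$ be the trajectory of
$X$ that starts at $(o,q)$. Along it, $f$ is initially at least $a$,
never decreases, and grows at a rate greater than $b-a$ as long as
$f\le b$. So $f>b$ at time $1$, and the trajectory is then outside
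$K$. Hence the continuous function
$q\mapsto\rho\big(\alpha_1(q),\beta_1(q)\big)$ omits the value $r$. It
vanishes at $q=o$, and $M$ is connected, so it is less than $r$
everywhere.

The unique shortest geodesics from $\alpha_1(q)$ to $\beta_1(q)$
therefore give a homotopy from $\alpha_1$ to $\beta_1$. Thus, as maps
from $M$ to itself,
\[
\text{constant}=\alpha_0\simeq\alpha_1\simeq\beta_1\simeq\beta_0
=\text{identity},
\]
contrary to (B).
\end{proof}

It remains to apply these facts to $\phi$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $F$ is skew. Passing to a component, we may take $M$ to be
connected.

If $c=0$, Observation \ref{obs:crit} shows that $\phi$ vanishes at
every critical point, and in particular at its maximum and minimum. So
$\phi\equiv0$, every pair is critical, and the same Observation puts
$F(M)$ in a line through the origin. Every $\tau_p$ must equal that
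line, which contradicts skewness.

If $c=1$, Observation \ref{obs:crit} gives $F(p)=\pm F(q)$ at every
critical point, so $\phi$ has no critical values other than $\pm1$.
Hence $-1\le\phi\le1$. A pair with $\phi(p,q)=\pm1$ is therefore an
extremum, and so satisfies $F(p)=\pm F(q)$, with the same sign.

Since the immersion $F$ is locally injective, it follows that
$\phi<1$ on $U\setminus\Delta$ for some neighborhood $U$ of $\Delta$,
while $\phi=1$ on $\Delta$. It also follows that
$\min_q\phi(o,q)>-1$ for the point $o$ of Lemma \ref{lem:point}.
Lemma \ref{lem:slice} now gives $\phi$ a critical value strictly
between $-1$ and $1$, and this contradiction completes the proof.
\end{proof}

\begin{thebibliography}{GS}

\parskip 4pt

\bibitem[F]{f} M.~Farber, {\bf Invitation to Topological Robotics},
European Mathematical Society, Z\"urich 2008.

\bibitem[G]{g} M.~Ghomi, {\it Nonexistence of skew loops on
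ellipsoids}, Proc. Amer. Math. Soc., 133 (2005), 3687--3690.

\bibitem[GS]{gs} M.~Ghomi \& B.~Solomon, {\it Skew loops and quadric
surfaces}, Comment. Math. Helv., 77 (2002), 767--782.

\bibitem[Ha]{ha} A.~Hatcher, {\bf Algebraic Topology}, Cambridge
University Press 2002.

\bibitem[Hi]{hi} M.~Hirsch, {\bf Differential Topology}, Graduate
Texts in Mathematics 33, Springer-Verlag 1976.

\bibitem[P]{p} R.~Palais, {\it Lusternik--Schnirelman theory on Banach
manifolds}, Topology, 5 (1966), 115--132.

\bibitem[Se]{se} B.~Segre, {\it Sulle coppie di tangenti fra loro
parallele relative ad una curva chiusa sghemba}, in {\bf Hommage au
Professeur Lucien Godeaux}, Louvain 1968, 141--167.

\bibitem[SS]{ss} J.-P.~Sha \& B.~Solomon, {\it No skew branes on
non-degenerate hyperquadrics}, arXiv:math/0412197 (2004).

\bibitem[T]{t} S.~Tabachnikov, {\it On skew loops, skew branes and
quadratic hypersurfaces}, Moscow Math. J., 3 (2003), 681--690;
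arXiv:math/0302263.

\bibitem[TT]{tt} S.~Tabachnikov \& Yu.~Tyurina, {\it Existence and
non-existence of skew branes}, arXiv:math/0504484 (2005).

\bibitem[W]{w} J.H.~White, {\it Global properties of immersions into
Euclidean spheres}, Indiana Univ. Math. J., 20 (1971), 1187--1194.

\end{thebibliography}
\end{document}
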